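\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\wh}{\widehat}

\title{Quartic Lower Bound for the Fr\"ohlich Polaron's Effective Mass
via an Energy Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
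\noindent We give a short proof that the Fr\"ohlich polaron at coupling
strength $\alpha$ has effective mass at least $c\alpha^4$. More precisely, its
path measure has mean square displacement $O(T\alpha^{-4}+\alpha^{-2})$ for
every time horizon $T\geq 1$. This is the main theorem of \cite{Sel24} with
the logarithmic factors removed. The proof writes the path measure as a mixture
of Gaussians, derives one inequality for their covariances, and uses it twice
together with Cauchy--Schwarz.
\end{abstract}

\section{Introduction}

An electron moving through a polar crystal deforms the lattice around it, and
so behaves as a heavier particle. In Fr\"ohlich's model \cite{Fro37} with
coupling strength $\alpha>0$, the system at total momentum $P\in\bbR^3$ has
Hamiltonian
\[
  H(P)=\frac12\Big|P-\int_{\bbR^3} k\,a_k^\dagger a_k\,\de k\Big|^2
  +\int_{\bbR^3} a_k^\dagger a_k\,\de k
  +\frac{\sqrt\alpha}{\pi}\int_{\bbR^3}\frac{a_k+a_k^\dagger}{|k|}\,\de k
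\]
on the bosonic Fock space over $L^2(\bbR^3)$. (Other normalizations of the
coupling multiply $\alpha$ by a constant.) The bottom $E(P)$ of its spectrum
determines the \emph{effective mass} through the expansion
$E(P)=E(0)+|P|^2/(2m_{\eff}(\alpha))+o(|P|^2)$.

We work entirely with Feynman's path integral \cite{Fey55}. Write $\bbP$ for
the law of a standard Brownian motion $(\bB_t)_{t\in[0,T]}$ in $\bbR^3$ with
$\bB_0=0$. The \emph{polaron path measure} is
\begin{equation}
\label{eq:polaron}
  \de\wh\bbP_{\alpha,T}(\bB)=\frac{1}{Z_{\alpha,T}}
  \exp\left(\alpha\int_0^T\!\!\int_0^T
  \frac{e^{-|t-s|}}{\|\bB_t-\bB_s\|}\,\de s\,\de t\right)\de\bbP(\bB).
\end{equation}
As in \cite{Sel24}, we take two facts about this model from the literature.
The normalizing constant $Z_{\alpha,T}$ is finite for all $\alpha,T>0$
\cite{BT17}, and for all $\alpha>0$,
\begin{equation}
\label{eq:mass}
  \frac{1}{m_{\eff}(\alpha)}
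  =\lim_{T\to\infty}\frac{\bbE^{\wh\bbP_{\alpha,T}}[\|\bB_T\|^2]}{3T}.
\end{equation}
The latter combines \cite{Spo87,DS20} with the central limit theorem of
\cite{MV20,BP22}; see also \cite{Pol26}.

Landau and Pekar \cite{LP48} predicted that $m_{\eff}(\alpha)/\alpha^4$ tends
to an explicit positive constant as $\alpha\to\infty$. Lieb and Seiringer
\cite{LS20} proved that the mass diverges, and Betz and Polzer \cite{BP23}
obtained the rate $\alpha^{2/5}$. Sellke \cite[Theorem 1.1]{Sel24} then showed
that uniformly in $\alpha\geq2$ and $T\geq1$,
\begin{equation}
\label{eq:sellke}
  \bbE^{\wh\bbP_{\alpha,T}}[\|\bB_T\|^2]
  \leq O\left(\frac{T(\log\alpha)^6}{\alpha^4}
  +\frac{(\log\alpha)^3}{\alpha^2}\right),
  \qquad
  m_{\eff}(\alpha)\geq\frac{c\alpha^4}{(\log\alpha)^6}.
\end{equation}
His proof applies the Gaussian correlation inequality to a recursive
decomposition of the path measure into good and bad parts. Bazaes, Mukherjee,
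Sellke and Varadhan \cite{BMSV23} reached $m_{\eff}(\alpha)\geq c\alpha^4$
through the point process representation of \cite{MV20}. They use an FKG
inequality and the Hardy--Littlewood maximal inequality to build order
$\alpha^2$ long chains of intervals in this process. Finally Brooks
\cite{Bro24} proved the lower bound with the sharp constant by operator
methods. Together with the upper bound of Brooks and Seiringer \cite{BS24},
this confirmed the Landau--Pekar prediction.

The quartic order is therefore known, and our contribution is an elementary
proof of it. The argument works directly at finite $T$, although it does not
give the sharp constant.

\begin{theorem}
\label{thm:main}
There are absolute constants $C,c>0$ such that for all $\alpha>0$ and $T\geq1$,
\[
  \bbE^{\wh\bbP_{\alpha,T}}[\|\bB_T\|^2]
  \leq C\left(\frac{T}{\alpha^4}+\frac{1}{\alpha^2}\right).
\]
Consequently $m_{\eff}(\alpha)\geq c\alpha^4$.
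\end{theorem}

Since $\log\alpha\geq\log 2$ for $\alpha\geq2$, Theorem~\ref{thm:main} contains
both estimates in \eqref{eq:sellke}.

We start, as do \cite{BP23,BMSV23}, from the observation of Mukherjee and
Varadhan \cite{MV20} that $\wh\bbP_{\alpha,T}$ is a Brownian path whose points
are tied together by a random set of harmonic springs. Those papers bound the
variance by finding a useful arrangement of springs within this set. We never
look for one. Given the springs, the variance of an increment equals the energy
of its covariance function, part of which is stored in the springs. The
expectation of that part can be computed exactly by removing one spring at a
time. The result is Proposition~\ref{prop:energy}, which suffices on both short
and long time-scales.

The removal step is an instance of the Georgii--Nguyen--Zessin formula
\cite{NZ79}, and is close to the conditionally Poisson description of the
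springs used in \cite{BP23,BMSV23}. Exact identities for the auxiliary
variables of a Gaussian mixture were used for gradient fields by Brydges and
Spencer \cite{BrSp12}. Two further ideas come from \cite{Sel24}: confinement to
radius $R$ generates an attraction of strength $\alpha/R^3$ which in turn
bounds $R$, and one should average over unit time intervals to pass to long
times. To our knowledge, Proposition~\ref{prop:energy} and the closed moment
inequality that it gives in Section~\ref{sec:short} are new.

\begin{remark}
The proof uses only that the kernel $e^{-|t-s|}$ is non-negative, is bounded
below for $|t-s|\leq1$, and gives a finite $Z_{\alpha,T}$. Potentials $r^{-p}$
in place of $1/r$ are treated in Remark~\ref{rem:p}.
\end{remark}

\section{Preliminaries}

Here we fix notation, prove two lemmas on Gaussian measures, and describe the
plan of the proof.

\subsection{Basic Notation}

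Fix $\alpha>0$ and $T\geq1$. All times lie in $[0,T]$. A \emph{spring} is a
triple $\omega=(s,t,u)$ in $\cS=[0,T]^2\times(0,\infty)$. A
\emph{configuration} is a list $\xi\in\cS^n$ of $n\geq0$ springs
$(s_i,t_i,u_i)$, and $\xi\omega$ denotes $\xi$ with $\omega$ appended. Set
\[
  W_\xi(\bB)=\exp\Big(-\frac12\sum_{i=1}^n u_i^2\|\bB_{t_i}-\bB_{s_i}\|^2\Big),
  \qquad
  z(\xi)=\bbE^{\bbP}[W_\xi],
  \qquad
  \de\bP_\xi=\frac{W_\xi}{z(\xi)}\,\de\bbP.
\]
Under $\bP_\xi$ the three coordinates of $\bB$ are i.i.d.\ centered Gaussian
processes. Let $X$ be the first coordinate. Given two times $a,b$, define
\[
  d_\xi(s,t)=\bbE^{\bP_\xi}\big[(X_t-X_s)^2\big]^{1/2},
  \qquad
  f_\xi(t)=\bbE^{\bP_\xi}\big[(X_b-X_a)X_t\big].
\]
The dependence of $f_\xi$ on $a,b$ is left implicit, and we often omit the
subscript $\xi$. For each $n$, these functions are jointly continuous in $\xi$
and the times by dominated convergence.

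\subsection{Gaussian Measures with Springs}

Both lemmas below are standard. In electrical language, $d(a,b)^2$ is an
effective resistance and $f$ is the voltage of a unit current between $a$ and
$b$.

\begin{lemma}
\label{lem:gaussian}
For every configuration $\xi$ and all times $a,b,s,t$:
\begin{enumerate}
\item[(i)] $d$ is a metric and $d(s,t)^2\leq|t-s|$.
\item[(ii)] $f(b)-f(a)=d(a,b)^2$ and $|f(t)-f(s)|\leq d(a,b)\,d(s,t)$.
\item[(iii)] $\sum_{i=1}^n u_i^2\,(f(t_i)-f(s_i))^2\leq d(a,b)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The triangle inequality for $d$ is the one in $L^2(\bP_\xi)$, and (ii) follows
from the definitions and Cauchy--Schwarz. For the rest, let
$0=\tau_0<\dots<\tau_m=T$ be a grid containing $a,b,s,t$ and all $s_i,t_i$.
Identify $\bbR^m$ with the functions $x$ on this grid having $x(0)=0$. Under
$\bP_\xi$, the restriction of $X$ to the grid has density proportional to
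$e^{-Q(x)/2}$, where
\[
  Q(x)=\sum_{j=1}^m\frac{(x(\tau_j)-x(\tau_{j-1}))^2}{\tau_j-\tau_{j-1}}
  +\sum_{i=1}^n u_i^2\,(x(t_i)-x(s_i))^2.
\]
Thus $Q(x)=x^\top\Sigma^{-1}x$ for a positive definite covariance matrix
$\Sigma$. Since the second sum is non-negative, $\Sigma$ is at most the
Brownian covariance matrix in the semidefinite order. This proves (i). Next
write $x(b)-x(a)=g^\top x$. The restriction of $f$ to the grid is $\Sigma g$,
so $Q(f)=g^\top\Sigma g=d(a,b)^2$. Discarding the first sum in $Q(f)$ gives
(iii).
\end{proof}

\begin{lemma}
\label{lem:add}
Let $\omega=(s,t,u)$ and $\lambda=1+u^2d_\xi(s,t)^2$. Then
\[
  z(\xi\omega)=\lambda^{-3/2}z(\xi),
  \qquad
  f_{\xi\omega}(t)-f_{\xi\omega}(s)=\lambda^{-1}\big(f_\xi(t)-f_\xi(s)\big).
\]
\end{lemma}

\begin{proof}
We may assume $s\neq t$. Under $\bP_\xi$, the increment $\Delta=X_t-X_s$ is a
centered Gaussian of variance $d_\xi(s,t)^2$. Hence the weight
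$e^{-u^2\Delta^2/2}$ has mean $\lambda^{-1/2}$, and reweighting by it divides
the variance of $\Delta$ by $\lambda$. Multiplying the means over the three
coordinates gives the first identity. For the second, write
$X_b-X_a=\rho\Delta+Y$, where $\rho\in\bbR$ and $Y$ is centered and independent
of $\Delta$ under $\bP_\xi$. The same is true of $Y$ after reweighting. So
$f(t)-f(s)=\rho\operatorname{Var}(\Delta)$ both before and after $\omega$ is
added.
\end{proof}

\subsection{Proof Outline}

In Section~\ref{sec:energy} we make $\xi$ random and average
Lemma~\ref{lem:gaussian}(iii). On average, the springs then contribute to the
energy of $f$ as if nearby times $s,t$ were coupled with strength
$\alpha/d(s,t)^3$. Section~\ref{sec:short} applies this with $|a-b|\leq1$. If
$R$ is the largest $L^3$ norm of $d(a,b)$ over such pairs, we obtain
$R^6\leq O(R^5/\alpha)$, that is, $R\leq O(1/\alpha)$. Section~\ref{sec:long}
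applies it with $(a,b)=(0,T)$, and bounds the mean square displacement by
$O(R^2+TR^3/\alpha)$.

\section{The Gaussian Mixture and Its Energy Inequality}
\label{sec:energy}

We first derive the mixture representation of \cite{MV20}. Equip $\cS$ with the
$\sigma$-finite measure
\[
  \mu(\de\omega)=\alpha\sqrt{2/\pi}\;e^{-|t-s|}\,\de s\,\de t\,\de u.
\]
Since $1/r=\sqrt{2/\pi}\int_0^\infty e^{-u^2r^2/2}\,\de u$, the exponent in
\eqref{eq:polaron} equals $\int_{\cS}W_\omega(\bB)\,\mu(\de\omega)$. Its
exponential is therefore
$\sum_{n\geq0}\frac1{n!}\int_{\cS^n}W_\xi(\bB)\,\mu^{\otimes n}(\de\xi)$.
By Tonelli's theorem, the formula
\begin{equation}
\label{eq:mixing}
  \bE[F]=\frac1{Z_{\alpha,T}}\sum_{n\geq0}\frac1{n!}
  \int_{\cS^n}F(\xi)\,z(\xi)\,\mu^{\otimes n}(\de\xi)
\end{equation}
defines a probability law on configurations, and
$\wh\bbP_{\alpha,T}(\cdot)=\bE[\bP_\xi(\cdot)]$. In particular,
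\begin{equation}
\label{eq:msd}
  \bbE^{\wh\bbP_{\alpha,T}}[\|\bB_T\|^2]=3\,\bE[d(0,T)^2].
\end{equation}
From now on $d$ and $f$ are random, with $\xi$ drawn from \eqref{eq:mixing}.

\begin{proposition}
\label{prop:energy}
For all $a,b\in[0,T]$,
\begin{equation}
\label{eq:energy}
  \bE\left[\iint_{0<|t-s|\leq1}\frac{(f(t)-f(s))^2}{d(s,t)^3}\,\de s\,\de t\right]
  \leq\frac{32}{\alpha}\,\bE[d(a,b)^2].
\end{equation}
\end{proposition}

\begin{proof}
We take the expectation of Lemma~\ref{lem:gaussian}(iii). Neither $z(\xi)$ nor
$f_\xi$ depends on the order of the springs, so in a configuration with $n+1$
springs each contributes the same amount to \eqref{eq:mixing}. Calling the last
one $\omega=(s,t,u)$ and then applying Lemma~\ref{lem:add}, we find
\begin{align*}
  \bE[d(a,b)^2]
  &\geq\bE\Big[\sum_i u_i^2\,(f(t_i)-f(s_i))^2\Big]\\
  &=\frac1{Z_{\alpha,T}}\sum_{n\geq0}\frac{n+1}{(n+1)!}\int_{\cS^n}\int_{\cS}
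  u^2\big(f_{\xi\omega}(t)-f_{\xi\omega}(s)\big)^2z(\xi\omega)\,
  \mu(\de\omega)\,\mu^{\otimes n}(\de\xi)\\
  &=\bE\left[\int_{\cS}
  \frac{u^2\,(f(t)-f(s))^2}{(1+u^2d(s,t)^2)^{7/2}}\,\mu(\de\omega)\right].
\end{align*}
For $r>0$, the substitution $ur=\tan\theta$ gives
$\int_0^\infty u^2(1+u^2r^2)^{-7/2}\,\de u=\frac{2}{15}r^{-3}$. Hence the last
line equals
\[
  \frac{2\alpha}{15}\sqrt{\frac2\pi}\;
  \bE\left[\iint_{s\neq t}e^{-|t-s|}\,
  \frac{(f(t)-f(s))^2}{d(s,t)^3}\,\de s\,\de t\right].
\]
Now restrict to $|t-s|\leq1$ and use $\frac{2}{15e}\sqrt{2/\pi}\geq\frac1{32}$.
\end{proof}

\section{Confinement on Short Time-Scales}
\label{sec:short}

Define
\[
  R=\sup_{|a-b|\leq1}\bE[d(a,b)^3]^{1/3}.
\]
Lemma~\ref{lem:gaussian}(i) shows that $0<R\leq1$. To improve this, we use that
$f$ changes by $d(a,b)^2$ between $a$ and $b$, and stays near its endpoint
values for a time of order $d(a,b)^2$. This forces the left side of
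\eqref{eq:energy} to be large.

\begin{proposition}
\label{prop:short}
We have $R\leq2^{19}/\alpha$.
\end{proposition}

\begin{proof}
Fix $a\neq b$ with $|a-b|\leq1$, and an interval $I\subseteq[0,T]$ of length
$1$ containing both. For $s\in I$ write
\[
  \delta=d(a,b)\in(0,1],\qquad D_s=d(s,a)+d(s,b)\geq\delta.
\]
We claim that for every configuration and every $s\in I$,
\begin{equation}
\label{eq:pointwise}
  \int_I\frac{(f(t)-f(s))^2}{d(s,t)^3}\,\de t\geq2^{-11}\,\frac{\delta^6}{D_s^3}.
\end{equation}
Indeed $f(b)-f(a)=\delta^2$, so some $v\in\{a,b\}$ satisfies
$|f(v)-f(s)|\geq\delta^2/2$. The set of $t\in I$ with $|t-v|\leq\delta^2/16$
has length at least $\delta^2/16$. For such $t$, Lemma~\ref{lem:gaussian} gives
$d(v,t)\leq\delta/4$ and $|f(t)-f(v)|\leq\delta^2/4$. Therefore
\[
  |f(t)-f(s)|\geq\delta^2/4,
  \qquad
  d(s,t)\leq d(s,v)+\delta/4\leq2D_s.
\]
Integrating over this set of $t$ proves \eqref{eq:pointwise}.

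Combining \eqref{eq:pointwise} with Proposition~\ref{prop:energy} and
$\bE[\delta^2]\leq R^2$ gives
\[
  \int_I\bE\big[\delta^6/D_s^3\big]\,\de s\leq2^{16}R^2/\alpha.
\]
On the other hand $\bE[D_s^3]\leq(2R)^3$ by Minkowski's inequality, so
Cauchy--Schwarz yields
\[
  \bE[\delta^3]^2\leq\bE[D_s^3]\cdot\bE\big[\delta^6/D_s^3\big]
  \leq8R^3\,\bE\big[\delta^6/D_s^3\big]
\]
for each $s\in I$. Integrating over $s$, we obtain
$\bE[d(a,b)^3]^2\leq2^{19}R^5/\alpha$. The supremum over $a,b$ gives
$R^6\leq2^{19}R^5/\alpha$, and we may divide by $R^5\in(0,1]$.
\end{proof}

\section{Displacement on Long Time-Scales}
\label{sec:long}

We now average the increments of $f$ over lags of at most $1$. They telescope
to the total change of $f$, up to boundary errors controlled by $R$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $(a,b)=(0,T)$ and let $L=\bE[d(0,T)^2]^{1/2}\in(0,\sqrt T]$. By
Lemma~\ref{lem:gaussian} we have $|f|\leq T$ and, for $r\in[0,1]$,
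\[
  f(T-r)-f(r)\geq d(0,T)^2-d(0,T)\big(d(0,r)+d(T-r,T)\big).
\]
By Cauchy--Schwarz, the right side has expectation at least $L^2-2LR$. Hence
for $h\in[0,1]$,
\[
  \bE\left[\int_0^{T-h}\big(f(s+h)-f(s)\big)\,\de s\right]
  =\bE\left[\int_0^h\big(f(T-r)-f(r)\big)\,\de r\right]
  \geq h\,(L^2-2LR).
\]
Integrate over $h\in[0,1]$, and let
$\Gamma=\{(s,t)\in[0,T]^2:0<t-s\leq1\}$, which has area at most $T$. Using
Cauchy--Schwarz and then Proposition~\ref{prop:energy},
\begin{align*}
  \frac{L^2-2LR}{2}
  &\leq\bE\left[\iint_\Gamma\big(f(t)-f(s)\big)\,\de s\,\de t\right]\\
  &\leq\bE\left[\iint_\Gamma\frac{(f(t)-f(s))^2}{d(s,t)^3}\,\de s\,\de t\right]^{1/2}
  \bE\left[\iint_\Gamma d(s,t)^3\,\de s\,\de t\right]^{1/2}\\
  &\leq L\sqrt{32\,TR^3/\alpha}.
\end{align*}
Thus $L\leq2R+2\sqrt{32\,TR^3/\alpha}$. By \eqref{eq:msd} and
Proposition~\ref{prop:short},
\[
  \bbE^{\wh\bbP_{\alpha,T}}[\|\bB_T\|^2]=3L^2
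  \leq24R^2+\frac{768\,TR^3}{\alpha}
  \leq C\left(\frac1{\alpha^2}+\frac T{\alpha^4}\right).
\]
Dividing by $3T$ and letting $T\to\infty$ in \eqref{eq:mass} gives
$m_{\eff}(\alpha)\geq3\alpha^4/C$.
\end{proof}

\begin{remark}
\label{rem:p}
More general potentials were considered in \cite{Sel24,BMSV23}. Suppose that
$1/r$ is replaced by $r^{-p}$ with $0<p<2$, for which $Z_{\alpha,T}$ is still
finite \cite{BT17}, and allow constants to depend on $p$. The density of $\mu$
is then multiplied by a constant times $u^{p-1}$. The proof of
Lemma~\ref{lem:add} also shows that
$d_{\xi\omega}(a,b)^2\geq\lambda^{-1}d_\xi(a,b)^2$. Multiplying
Lemma~\ref{lem:gaussian}(iii) by $d(a,b)^k$ before averaging therefore gives,
for $k\in\{0,2\}$,
\[
  \bE\left[d(a,b)^k\iint_{0<|t-s|\leq1}
  \frac{(f(t)-f(s))^2}{d(s,t)^{2+p}}\,\de s\,\de t\right]
  \leq O(1/\alpha)\,\bE[d(a,b)^{k+2}].
\]
Define $R$ using the $L^{6-p}$ norm. With $k=2$, the argument of
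Section~\ref{sec:short} gives
$\int_I\bE[\delta^8/D_s^{2+p}]\,\de s\leq O(R^4/\alpha)$, while H\"older's
inequality gives
$\bE[\delta^{6-p}]^{8/(6-p)}\leq(2R)^{2+p}\,\bE[\delta^8/D_s^{2+p}]$. Hence
$R^{2-p}\leq O(1/\alpha)$. With $k=0$, the last proof then bounds the mean
square displacement by
\[
  O\big(R^2+TR^{2+p}/\alpha\big)
  \leq O\big(\alpha^{-2/(2-p)}+T\alpha^{-4/(2-p)}\big).
\]
\end{remark}

\end{document}
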